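# PROJECTIVE LINKING AND BOUNDARIES OF POSITIVE HOLOMORPHIC CHAINS: A CORRECTION AND A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvey and Lawson stated that a stable real analytic curve $\Gamma\subset\mathbf P^n$ bounds a positive holomorphic 1-chain of mass $\le\Lambda$ exactly when its reduced projective linking numbers are all $\ge-\Lambda$. This is false as stated: the oval of a real cubic is a counterexample. A necessary topological condition is missing. It is vacuous unless a component of $\Gamma$ lies on an algebraic curve of positive genus. We prove the theorem with this condition added, and hence in every case in which the original statement is true. The proof is short and uses no structure theory of hulls. Analyticity comes from a dimension count and the vanishing of one determinant.

**Table of contents.**

1. Introduction.
2. Projective Hulls, Winding Numbers and Collars.
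3. Boundaries of Positive Holomorphic Chains.
4. Quasi-plurisubharmonic Functions.
5. Analytic Structure.
6. The Projective Alexander–Wermer Theorem for Curves.

## 1. Introduction

For curves, the linking theorem of Alexander and Wermer [AW] reads as follows.

**THEOREM (Alexander–Wermer).** *A smooth compact oriented curve in $\mathbf C^n$ bounds a positive holomorphic 1-chain if and only if it has non-negative linking number with every algebraic hypersurface disjoint from it.*

Harvey and Lawson [HL₃] sought a projective analogue. Throughout, $\Gamma\subset\mathbf P^n$ is a sum of finitely many disjoint, embedded, oriented, real analytic closed curves with positive integer multiplicities. The same letter denotes its support. A **positive holomorphic 1-chain with boundary $\Gamma$** is a finite sum $T=\sum n_j[V_j]$, with $n_j\in\mathbf Z^+$ and $V_j$ irreducible analytic curves in $\mathbf P^n-\Gamma$, such that $dT=\Gamma$ on $\mathbf P^n$.

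For an algebraic hypersurface $Z$ missing $\Gamma$, the **reduced projective linking number** is
$$\widetilde{\rm Link}(\Gamma,Z)=\frac{N\bullet Z}{\deg Z}-\int_N\omega ,$$
where $N$ is a 2-chain bounded by $\Gamma$ and $\omega$ is the Fubini–Study form. For $\Lambda\ge0$ consider the condition

> **(L$_\Lambda$)** $\ \widetilde{\rm Link}(\Gamma,Z)\ge-\Lambda$ for every such $Z$.

The main theorem of [HL₃], Theorem 6.1 there, is the following. Stability is defined in §2.

**STATEMENT (Harvey–Lawson).** *A stable $\Gamma$ bounds a positive holomorphic 1-chain of mass $\le\Lambda$ if and only if* (L$_\Lambda$) *holds.*

This cannot be proved as it stands.

**THEOREM 3.3.** *The real oval of $y^2=x-x^3$ is stable and satisfies* (L$_{3/2}$)*, but bounds no positive holomorphic 1-chain in $\mathbf P^2$.*

The obstruction is topological. For an irreducible algebraic curve $C\subset\mathbf P^n$ with normalization $\widetilde C$, let $\Gamma^C$ be the lift to $\widetilde C$ of those components of $\Gamma$ that lie in $C$, with their multiplicities. The missing condition is

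> **(H)** $\ \Gamma^C$ is homologous to zero in $\widetilde C$ for every $C$.

**THEOREM 6.2.** *For stable $\Gamma$ the following are equivalent.*

*(i) $\Gamma$ bounds a positive holomorphic 1-chain of mass $\le\Lambda$.*

*(ii) $\Gamma$ satisfies* (L$_\Lambda$) *and* (H).

Since (H) follows from (i), this proves the Harvey–Lawson statement for every pair $(\Gamma,\Lambda)$ for which it is true. In particular:

**COROLLARY 6.3.** *The Harvey–Lawson statement holds unchanged if no component of $\Gamma$ lies on an algebraic curve of positive geometric genus.*

The argument in [HL₃] rests on the theorem of [HLW] that the projective hull of a stable curve is analytic off the curve. That theorem in turn uses Bishop's measure estimates, the theory of maximum modulus algebras, and results of [HL₂] on projective hulls. The argument also needs boundary regularity, an extension lemma from [HL₂], Demailly's approximation of currents by divisors, and Federer's support theorem.

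None of these is used here. The proof that (ii) implies (i) has three steps.

1. The Hahn–Banach theorem gives a positive current $T$ with $T(dd^Cu)=\int_\Gamma d^Cu$ (§4).
2. Some polynomials are extremely small on the support of $T$. This forces a determinant to vanish, and the resulting linear relation is an equation for the support (§5).
3. The error $dT-\Gamma$ is then supported on an algebraic curve, where (H) makes it vanish. Rounding down the coefficients of $T$ gives the chain (§6).

**REMARK.** Several ingredients are borrowed. The duality step and the device of pushing $\Gamma$ outward along its complexification are from [HL₃]; see also [HL₅]. The small polynomials are Bishop's [B₂], as adapted in [HLW]. Cauchy transforms of representing measures are a classical source of analytic structure, going back to Wermer [W] and Bishop [B₁]. The maximum principle for supports of currents is due to Duval and Sibony [DS]. Lemma 4.1 is classical, and Lemma 6.1 is essentially [HL₁, Lemma 32]. Real coefficients are replaced by integers, by a different argument, in [HL₄]. Everything needed from these sources is proved below. I have not found Theorem 3.3, condition (H), or this use of the determinant in the literature.

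**NOTE.** We take $d^C=\frac{i}{2\pi}(\bar\partial-\partial)$ and $\omega=dd^C\log|\xi|$, where $\xi\in\mathbf C^{n+1}$. Positive currents have bidimension $(1,1)$ and mass $\mathbf M(T)=T(\omega)$. Boundaries are defined by $dT(\beta)=T(d\beta)$.

## 2. Projective Hulls, Winding Numbers and Collars

For a homogeneous polynomial $P$ of degree $d$, write $\|P\|=|P(\xi)|/|\xi|^d$. This is a function on $\mathbf P^n$.

**DEFINITION 2.1** ([HL₂], [HL₃]). The **projective hull** $K$ of $\Gamma$ consists of the points $x$ for which there is a constant $c$ with
$$\|P(x)\|\le c^{\deg P}\sup_\Gamma\|P\|\qquad\text{for all homogeneous }P. \tag{2.1}$$
The curve is **stable** if a single $c$ serves for all $x\in K$. In that case $K$ is defined by the closed conditions (2.1), so it is compact.

If $Z$ is the divisor of $P$, then $dd^C\log\|P\|=Z-(\deg P)\,\omega$. By Stokes' theorem, (L$_\Lambda$) therefore says that
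$$\int_\Gamma d^C\log\|P\|\ \ge\ -\Lambda\deg P\qquad\text{whenever $P$ has no zero on }\Gamma. \tag{2.2}$$

Parametrize the components of $\Gamma$ by real analytic embeddings $\gamma_1,\dots,\gamma_m$ of the unit circle, and let $\nu_1,\dots,\nu_m$ be the multiplicities. A generic hyperplane misses $\Gamma$, so $\gamma_\alpha$ has a real analytic lift $g_\alpha$ to $\mathbf C^{n+1}-\{0\}$. Fix $\rho>1$ so that near $\{\rho^{-2}\le|\zeta|\le\rho^2\}$ the $g_\alpha$ are holomorphic and non-zero, and the $\gamma_\alpha$ are embeddings with disjoint images. For $1\le r\le\rho$ put
$$\Gamma_r=\sum_\alpha\nu_\alpha\,\gamma_\alpha(\{|\zeta|=r\}),\qquad A_r=\sum_\alpha\nu_\alpha\,\gamma_\alpha(\{1<|\zeta|<r\}).$$
The **collar** $A_r$ is a positive current with $dA_r=\Gamma_r-\Gamma$. Let $\Sigma$ be the support of $A_\rho$. For any current $T$ of dimension 2, write $T_r=T+A_r$. Then
$$dT_r-\Gamma_r=dT-\Gamma. \tag{2.3}$$
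For $r>1$ the curves $\Gamma$ and $\Gamma_r$ are disjoint. So near any point we may work with whichever of $T$ and $T_r$ has no boundary curve there.

## 3. Boundaries of Positive Holomorphic Chains

Let $\pi:\widetilde C\to C$ be the normalization of an irreducible algebraic curve. We say that a positive current $T$ has **weight** $h\in L^1(\widetilde C)$ along $C$ if $\mathbf 1_CT=\pi_*(h[\widetilde C])$.

**LEMMA 3.1.** *Fix $1<r<\rho$. Suppose the weights $h$ and $h_r$ of $T$ and $T_r$ along $C$ are harmonic off $\pi^{-1}\Gamma$ and $\pi^{-1}\Gamma_r$ respectively. Then $\Gamma^C$ is homologous to zero if and only if $h$ and $h_r$ are locally constant off these sets.*

**Proof.** Each annulus of $A_r$ either lies in $C$ or meets it in a finite set. The first case occurs exactly when the corresponding component of $\Gamma$ lies in $C$. Hence on $\widetilde C$
$$d(h[\widetilde C])-\Gamma^C=d(h_r[\widetilde C])-\Gamma_r^C .$$
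This current equals $-dh$ off $\pi^{-1}\Gamma$ and $-dh_r$ off $\pi^{-1}\Gamma_r$. So it is a harmonic 1-form on all of $\widetilde C$, and it represents the class of $-\Gamma^C$. A harmonic form on a compact surface is exact only if it is zero. ∎

**PROPOSITION 3.2.** *If $\Gamma$ bounds a positive holomorphic 1-chain $T$ of mass $\le\Lambda$, then* (L$_\Lambda$) *and* (H) *hold.*

**Proof.** Let $P$ have degree $d>0$ and no zero on $\Gamma$. The smooth function $u=\frac1{2d}\log(\|P\|^2+\epsilon)$ satisfies $dd^Cu\ge-\omega$. Hence $\int_\Gamma d^Cu=T(dd^Cu)\ge-\Lambda$. Letting $\epsilon\to0$ gives (2.2).

For (H) we use the Skoda–El Mir theorem [D, Ch. III, §2]: if $S$ is a closed positive current and $C$ is an analytic set, then $\mathbf 1_CS$ is closed. Apply it to $T$ off $\Gamma$ and to $T_r$ off $\Gamma_r$. It shows that $h$ and $h_r$ are locally constant, and Lemma 3.1 gives (H). ∎

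**THEOREM 3.3.** *The oval*
$$\Gamma=\{(x,y)\in\mathbf R^2: y^2=x-x^3,\ 0\le x\le1\}\subset\mathbf P^2,$$
*with either orientation, is stable and satisfies* (L$_{3/2}$)*, but bounds no positive holomorphic 1-chain.*

**Proof.** Let $C$ be the smooth cubic containing $\Gamma$. The holomorphic form $dx/y$ on $C$ has period $\pm2\int_0^1(x-x^3)^{-1/2}dx\ne0$ over $\Gamma$. So (H) fails, and by Proposition 3.2 no chain has boundary $\Gamma$.

Next let $P$ have degree $d$ and no zero on $\Gamma$, and put $p=P(1,x,y)$. The form $d^C\log(1+|x|^2+|y|^2)$ restricts to zero on $\mathbf R^2$. Thus the integral in (2.2) is the ordinary winding number $k$ of $p$ along $\Gamma$. Replacing $p$ by $ip$ if necessary, assume ${\rm Re}\,p\not\equiv0$ on $\Gamma$. On $\mathbf R^2$, ${\rm Re}\,p$ is a real polynomial of degree $\le d$, so by Bézout's theorem it has at most $3d$ zeros on $\Gamma$. It also has at least $2|k|$ zeros there. Hence $k\ge-\frac32d$.

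Finally, the equation of $C$ vanishes on $\Gamma$, so $K\subset C$. Solve the Dirichlet problem $dd^Cg=\omega$ on $C-\Gamma$, with $g$ continuous on $C$ and zero on $\Gamma$. Then $\log\|P\|+(\deg P)\,g$ is subharmonic on $C-\Gamma$. The maximum principle gives (2.1) on all of $C$ with $c=e^{\max|g|}$. So $\Gamma$ is stable. ∎

**REMARK 3.4.** The proof in [HL₃] obtains a current with a harmonic weight on the hull. It concludes that the weight is constant because it is constant on a collar outside the boundary of the hull. In the example the hull is $C$, which has no boundary. The weight is a non-constant harmonic function on $C-\Gamma$ that jumps by 1 across $\Gamma$.

## 4. Quasi-plurisubharmonic Functions

A function $u$ on $\mathbf P^n$ is called **$\omega$-psh** if $u+\log|\xi|$ is plurisubharmonic on $\mathbf C^{n+1}-\{0\}$. For smooth $u$ this means $\omega+dd^Cu\ge0$.

**LEMMA 4.1.** *A continuous $\omega$-psh function $u$ is a uniform limit of functions $\frac1{2d}\log\sum_j\|P_j\|^2$, where $P_1,\dots,P_k$ have degree $d$ and no common zero.*

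**Proof.** The function $U(\xi)=|\xi|e^{u}$ is continuous and plurisubharmonic on $\mathbf C^{n+1}$. Plurisubharmonic and polynomial hulls of compact sets coincide [H, Thm. 4.3.4], so $B=\{U\le1\}$ is polynomially convex.

Given $x\in\mathbf P^n$ and $\epsilon>0$, take $\xi$ over $x$ with $U(\xi)=e^\epsilon$. Choose a polynomial $f$ with $|f(\xi)|>1=\sup_B|f|$. The power $f^l$ has $O(l)$ homogeneous parts, each bounded by 1 on $B$. So for large $l$ one of them, $P$, has $|P(\xi)|>1$. The function $\frac1{\deg P}\log\|P\|$ is then $\le u$ everywhere and $>u-\epsilon$ near $x$.

Cover $\mathbf P^n$ by $k$ such neighborhoods, and raise the $k$ polynomials to powers having a common large degree $d$. The resulting function lies between $u-\epsilon$ and $u+\frac{\log k}{2d}$. ∎

**PROPOSITION 4.2.** *If* (L$_\Lambda$) *holds, then $\int_\Gamma d^Cu\ge-\Lambda$ for every continuous $\omega$-psh function $u$ that is smooth near $\Gamma$.*

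**Proof.** Put
$$J_u(r)=\sum_\alpha\frac{\nu_\alpha}{2\pi}\int_0^{2\pi}u(\gamma_\alpha(re^{i\theta}))\,d\theta .$$
Then $rJ_u'(r)=\int_{\Gamma_r}d^Cu$ whenever $u$ is smooth near $\Gamma_r$.

First let $u=\frac1d\log\|P\|$, where $P$ has degree $d$ and no zero on $\Gamma$. For all but finitely many $s\in[1,r]$, Stokes' theorem and (2.2) give $\int_{\Gamma_s}d^Cu\ge-\Lambda-\mathbf M(A_r)$. Integrating,
$$J_u(r)-J_u(1)\ \ge\ -(\Lambda+\mathbf M(A_r))\log r. \tag{4.1}$$
This inequality is preserved by adding constants to $u$, by averaging, and by uniform limits.

Let $P_1,\dots,P_k$ be as in Lemma 4.1. Up to a constant, $\frac12\log\sum\|P_j\|^2$ is the average of $\log\|\sum a_jP_j\|$ over unit vectors $a\in\mathbf C^k$. Since $\Gamma$ has real dimension one, almost every $\sum a_jP_j$ has no zero on $\Gamma$. So (4.1) holds for the functions of Lemma 4.1, and therefore for the given $u$. Divide by $\log r$ and let $r\downarrow1$. ∎

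**PROPOSITION 4.3.** *If $\Gamma$ is stable and satisfies* (L$_\Lambda$)*, there is a positive current $T$ supported in $K$, of mass $\le\Lambda$, such that for $1\le r\le\rho$*
$$T_r(dd^Cu)=\int_{\Gamma_r}d^Cu\qquad\text{for all }u\in C^\infty(\mathbf P^n). \tag{4.2}$$

**Proof.** We first show that $\int_\Gamma d^Cu\ge-\Lambda$ whenever $u$ is smooth and $\omega+dd^Cu>0$ on $K$. Let $\Omega\supset K$ be the open set where $\omega+dd^Cu>0$. By Proposition 4.2 we may assume $\Omega\neq\mathbf P^n$. Fix $b>\max|u|$.

Each $x\notin\Omega$ lies outside $K$. So some function $\frac1{\deg P}\log\|P\|$ is $\le0$ on $\Gamma$ and $>2b$ at $x$. By compactness, the maximum $\varphi$ of finitely many of these is $\le0$ on $\Gamma$ and $>2b$ off $\Omega$. The continuous function $\max(u,\varphi-b)$ equals $u$ near $\Gamma$ and equals $\varphi-b$ near $\mathbf P^n-\Omega$. It is therefore $\omega$-psh, and Proposition 4.2 applies to it.

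Now define a sublinear function on smooth real $(1,1)$-forms by
$$q(\theta)=\inf\{s>0: s\omega+\theta>0\text{ on }K\}.$$
Applying the above to $u/s$ gives $-\int_\Gamma d^Cu\le\Lambda\,q(dd^Cu)$ for every smooth real $u$. By the Hahn–Banach theorem, the functional $dd^Cu\mapsto\int_\Gamma d^Cu$ extends to a linear functional $T$ with $-T\le\Lambda q$.

If $\theta\ge0$ on $K$, then $q(\theta)=0$ and so $T(\theta)\ge0$. Thus $T$ is a positive current supported in $K$. Taking $\theta=-\omega$ gives $\mathbf M(T)\le\Lambda$. Formula (4.2) holds for $r=1$ by construction, and for all $r$ by (2.3). ∎

## 5. Analytic Structure

In this section $\Gamma$ is stable and $T$ is the current of Proposition 4.3. All the currents $T_r$ are supported in the compact set $K\cup\Sigma$.

**LEMMA 5.1.** *Let $\ell_0,\ell_1,\ell_2$ be linear forms, and let $E\subset\mathbf C^{n+1}-\{0\}$ be a bounded set lying over $K\cup\Sigma$. There is an integer $e$ such that for every large $d$ some polynomial*
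$$Q=\sum_{i=0}^d\sum_{j=0}^e c_{ij}\,\ell_0^{\,d+e-i-j}\ell_1^{\,i}\ell_2^{\,j},\qquad\max|c_{ij}|=1,$$
*satisfies $|Q|\le5^{-d}$ on $E$.*

**Proof.** By stability there is a constant $M$ such that every homogeneous $Q$ satisfies
$$\sup_E|Q|\le M^{\deg Q}\max_\alpha\max_{1\le|\zeta|\le\rho}|Q(g_\alpha(\zeta))| .$$
Enlarge $M$ so that $|\ell_i\circ g_\alpha|\le M$ on $\{\rho^{-2}\le|\zeta|\le\rho^2\}$. Choose an integer $\kappa\geq1$ with $\rho^\kappa>5M^2$, and put $e=2m\kappa$.

Require the Laurent coefficients of index $|l|<\kappa d$ of each $Q\circ g_\alpha$ to vanish. These are fewer than $ed$ linear conditions on $(d+1)(e+1)$ unknowns, so there is a solution with $\max|c_{ij}|=1$. By Cauchy's estimates, each remaining coefficient has modulus at most $(d+1)(e+1)M^{d+e}\rho^{-2|l|}$. Summing the Laurent series on $1\le|\zeta|\le\rho$ gives
$$\sup_E|Q|=O\big(d\,(M^2\rho^{-\kappa})^d\big),$$
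which is at most $5^{-d}$ for large $d$. ∎

**LEMMA 5.2.** *There are linear forms $\ell_0,\ell_1$ with no common zero on $K\cup\Sigma$ such that $\ell_1/\ell_0$ is non-constant on each annulus of $\Sigma$.*

**Proof.** Suppose $\ell_0,\dots,\ell_k$ have no common zero on $K\cup\Sigma$, and $k\ge2$. Let $E$ be the bounded set of vectors over $K\cup\Sigma$ with $\max_j|\ell_j|=1$, and take $Q$ from Lemma 5.1. As a polynomial in three variables, $Q$ has a coefficient of modulus 1. So it has modulus $\ge1$ at some $(p_0,p_1,p_2)$ with all $|p_j|=1$. Put $p_j=1$ for $j>2$.

Since $|Q|<1$ on $E$, the map $(\ell_0,\dots,\ell_k)$ omits the value $(p_0,\dots,p_k)$ on $E$. Hence the $k$ forms $p_0\ell_j-p_j\ell_0$, $1\le j\le k$, have no common zero on $K\cup\Sigma$.

Starting from $k=n$, we descend in this way to two forms. A small generic perturbation makes their ratio non-constant on each annulus. ∎

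**PROPOSITION 5.3.** *For $1\le r<\rho$, the support of $T_r$ is locally contained in an analytic curve.*

**Proof.** Fix a point of the support. After a linear change of the pair in Lemma 5.2, the function $z=\ell_1/\ell_0$ vanishes at this point. It has finitely many zeros on $\Sigma$, so it has none on $\Gamma_s$ for some $s\in(r,\rho)$. Rescale $\ell_1$ so that $|z|>1$ on $\Gamma_s$.

Complete $\ell_0,\ell_1$ to a basis of linear forms, giving affine coordinates $(z,w_2,\dots,w_n)$ on $\{\ell_0\ne0\}$. The sets
$$X={\rm supp}\,T_s\cap\{|\ell_1|\le|\ell_0|\},\qquad Y=X\cap\{|z|=1\}$$
are compact in this chart. Since $T_r\le T_s$, it suffices to show that $X$ lies in an analytic curve near $\{z=0\}$.

*Step 1. If $x\in X$ and $|z(x)|<1$, then $|f(x)|\le\max_Y|f|$ for all polynomials $f$.*

Otherwise we may assume $|f(x)|>1$ and $|f|<1$ on $Y$. For small $\epsilon>0$, the strictly plurisubharmonic function $\psi=|f|^2+\epsilon(|z|^2+\sum|w_j|^2)$ is $<1$ on $Y$. Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,1]$ and $\chi'>0$ on $(1,\infty)$. Multiply $\chi\circ\psi$ by a cutoff that has compact support in $\{|z|<1\}$ and equals 1 near $X\cap\{\psi\ge1\}$.

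The product $u$ satisfies $dd^Cu\ge0$ on ${\rm supp}\,T_s$, with strict inequality near $x$. So $T_s(dd^Cu)>0$. But $u$ vanishes near $\Gamma_s$, contradicting (4.2).

*Step 2. Cauchy transforms.*

Let $w$ be one of $w_2,\dots,w_n$. By Lemma 5.1 there is an $e$ and, for each large $d$, a polynomial
$$Q(z,w)=\sum_{j=0}^eq_j(z)w^j,\qquad\deg q_j\le d,$$
whose largest coefficient has modulus 1 and which satisfies $|Q|\le5^{-d}$ on $Y$.

For each $x$ as in Step 1, the Hahn–Banach theorem gives a measure $\mu_x$ on $Y$, of total variation $\le1$, with $\int f\,d\mu_x=f(x)$ for all polynomials $f$. Define a holomorphic map from the unit disk to $\mathbf C^{e+1}$ by
$$v_x(a)=\int(1,w,\dots,w^e)\,\frac{z-z(x)}{z-a}\,d\mu_x .$$
At $a=z(x)$ we have
$$v_x(z(x))=(1,w(x),\dots,w(x)^e). \tag{5.1}$$
The quotient $(Q(z,w)-Q(a,w))/(z-a)$ is a polynomial, so its product with $z-z(x)$ has integral zero. Writing $\mathbf q=(q_0,\dots,q_e)$, we obtain for $|a|\le\frac12$
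$$|\mathbf q(a)\cdot v_x(a)|=\left|\int Q(z,w)\,\frac{z-z(x)}{z-a}\,d\mu_x\right|\le4\cdot5^{-d}. \tag{5.2}$$

*Step 3. For any $x_0,\dots,x_e$ we have $\det(v_{x_0},\dots,v_{x_e})\equiv0$.*

If not, the determinant has no zero on some circle $|a|=t$ with $\frac14\le t\le\frac12$. The matrix does not depend on $d$, and its inverse is bounded on this circle. So (5.2) gives $|q_j|=O(5^{-d})$ on the circle for every $j$. By Cauchy's estimates, all coefficients of $Q$ are then $O(4^d5^{-d})$. For large $d$ this is impossible, since one of them has modulus 1.

*Step 4. The equation.*

By Step 3, the $v_x$ span a proper subspace over the field of meromorphic functions on the disk. Hence there is a non-zero meromorphic vector $b=(b_0,\dots,b_e)$ with $b\cdot v_x\equiv0$ for all $x$. After multiplying by a power of $a$, we may assume that $b$ is holomorphic and nowhere zero on a disk $|a|<\delta$. By (5.1),
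$$\sum_{j=0}^eb_j(z)\,w^j=0\qquad\text{on }X\cap\{|z|<\delta\}.$$
There is one such equation for each of $w_2,\dots,w_n$. Together these $n-1$ equations define an analytic set with finite fibers over the $z$-disk, that is, a curve. ∎

## 6. The Projective Alexander–Wermer Theorem for Curves

**LEMMA 6.1.** *Let $S$ be a positive current with $dd^CS=0$, supported in an analytic curve $W$. Near each point $p$ we have $S=\sum h_j[B_j]$, where the $B_j$ are the branches of $W$ at $p$ and $h_j\ge0$ is harmonic on the disk normalizing $B_j$.*

**Proof.** Near a regular point, choose coordinates $(x_1,x')$ with $W=\{x'=0\}$. For every test function $\varphi$,
$$0=S\big(dd^C(\varphi|x'|^2)\big)=S(\varphi\,dd^C|x'|^2).$$
By positivity, all components of $S$ involving $x'$ vanish. So $S=h[W]$ for a positive measure $h$ on $W$. The equation $dd^CS=0$ says $\Delta h=0$, and Weyl's lemma applies.

Near a singular point $p$ it follows that $S=\sum h_j[B_j]+S_p$, where $S_p$ is positive and supported at $p$, and $h_j\ge0$ is harmonic on a punctured disk. By Bôcher's theorem, $h_j+c_j\log|t|$ is harmonic on the full disk for some $c_j\ge0$. Thus $dd^CS=0$ becomes
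$$S_p(dd^C\varphi)=\Big(\sum c_j\Big)\varphi(p).$$
Taking $\varphi=1$ near $p$ shows that all $c_j=0$. Taking $\varphi=|x-p|^2$ near $p$ shows that $S_p=0$. ∎

In particular, ${\rm supp}\,S$ is locally the union of the branches on which $h_j\not\equiv0$. Likewise ${\rm supp}\,dS$ is the union of those on which $h_j$ is non-constant.

**THEOREM 6.2.** *A stable curve $\Gamma$ bounds a positive holomorphic 1-chain of mass $\le\Lambda$ if and only if it satisfies* (L$_\Lambda$) *and* (H).

**Proof.** Necessity is Proposition 3.2. For the converse, take $T$ from Proposition 4.3 and fix $1<r<\rho$. By (4.2) and Proposition 5.3, Lemma 6.1 applies to $T$ off $\Gamma$ and to $T_r$ off $\Gamma_r$. These two open sets cover $\mathbf P^n$. Therefore the support of
$$R=dT-\Gamma=dT_r-\Gamma_r$$
is an analytic curve near each of its points. By Chow's theorem it is an algebraic curve or is empty.

Suppose $C$ is one of its irreducible components. The weights of $T$ and $T_r$ along $C$ are harmonic, so by (H) and Lemma 3.1 they are locally constant. Then $R$ vanishes near a generic point of $C$, which is a contradiction. Hence $R=0$, and all the weights given by Lemma 6.1 for $T$ and $T_r$ are constant.

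Since $T\le T_r$, the current $T$ has no mass on $\Gamma$. Thus $T=\sum c_j[V_j]$, where the $c_j>0$ are constants and the $V_j$ are the irreducible components of ${\rm supp}\,T-\Gamma$. There are only finitely many $V_j$. Indeed, near each point of $\mathbf P^n$ the support of $T$ lies in finitely many branches. A branch is either part of one of the annuli, which $\Gamma$ cuts into two pieces, or meets $\Gamma$ in at most one point. Compactness gives the claim.

Now round down, and put
$$T'=\sum\lfloor c_j\rfloor\,[V_j].$$
This current is closed off $\Gamma$. The collar $A_r$ has integer weights, so near $\Gamma$ the current $T'+A_r$ is obtained from $T_r$ by rounding down its constant weight on each branch. Hence $T'+A_r$ is closed near $\Gamma$, and there $dT'=-dA_r=\Gamma$. So $T'$ is a positive holomorphic 1-chain with boundary $\Gamma$, and $\mathbf M(T')\le\mathbf M(T)\le\Lambda$. ∎

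**COROLLARY 6.3.** *Suppose $\Gamma$ is stable and none of its components lies on an algebraic curve of positive geometric genus. Then $\Gamma$ bounds a positive holomorphic 1-chain of mass $\le\Lambda$ if and only if* (L$_\Lambda$) *holds.*

**Proof.** For each $C$, either $\Gamma^C=0$ or $\widetilde C$ is a sphere. So (H) holds. ∎
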